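\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[A beam with a nonlinear spring and damper: a short proof]{A short proof of the large-time behavior of an Euler-Bernoulli beam with a nonlinear spring and damper at the tip}
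\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mileti\'c, St\"urzer and Arnold on a clamped beam whose tip body is held by a nonlinear spring and a nonlinear damper. One estimate for time translates shows that all trajectories are precompact, so the result extends from classical to mild solutions. The original statement needs a correction, because its hypotheses allow bent equilibria. We show that it holds exactly when there are none, and we describe the large-time behavior in the remaining case as well.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with a clamped Euler-Bernoulli beam that ends in a rigid body of mass $m$ and moment of inertia $J$. A nonlinear spring and a nonlinear damper act on this body. Since the damper is the only source of dissipation, the question is which vibrations it removes.

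With linear feedback, such hybrid systems have been studied at least since \cite{LM}; see \cite{FP} for recent decay rates. Monotone nonlinear feedback is treated, for example, in \cite{CP,HP}. The present model is due to Mileti\'c, St\"urzer and Arnold \cite{MSA}. Their main result, Theorem~3.11, states that classical solutions tend to zero unless $J$ lies in an explicit countable set $\mathscr J$, and that for $J\in\mathscr J$ they approach an explicit periodic solution. (We use the numbering of the arXiv version.)

The main difficulty is the precompactness of the trajectories. As explained in \cite{MSA}, the criteria of \cite{DS,Webb} do not apply: the semigroup is not known to be contractive, the force at the tip need not be integrable in time, and the linear part is conservative. The proof in \cite{MSA} therefore differentiates the equation in time. This requires a $C^2$-regularity theorem, the construction of approximating data that satisfy nonlinear compatibility conditions, and a weak-$*$ limit. The limit set is then found by further approximation arguments, an interpolation inequality, and the spectral analysis of a second operator. The sequel \cite{MSAK} follows the same strategy, and we know of no simpler proof. Both papers leave the case of mild solutions open when the spring is nonlinear.

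Our proof needs none of these steps. Instead of differentiating a solution $y$, we compare it with its own translate and obtain
\begin{equation}\label{key0}
\|y(t+h)-y(t)\|^2\le\|y(h)-y(0)\|^2+Ch^2,\qquad t,h\ge0.
\end{equation}
This holds for every mild solution, and it shows that $y$ is uniformly close to its moving averages, whose range is precompact. To find the limit set we subtract a static deflection, which leaves a free vibration of the original beam.

The static deflection also shows that \emph{Theorem~3.11 of \cite{MSA} is false as stated}: its hypotheses admit nonzero stationary solutions (Remark~\ref{example}). Theorem~\ref{main} below is the corrected statement, under unchanged hypotheses. It yields the conclusions of \cite{MSA} for every spring and damper for which they are true, and it does so for all initial data of finite energy.

Several ingredients are known. The functional setting, the set $\mathscr J$, and the use of an $L^3$-bound for the tip velocity come from \cite{MSA}; inequality \eqref{key0} is a finite-difference form of the estimate in their Lemma~4.1. Deriving compactness from uniform continuity in time is a classical device for damped wave equations, associated with Amerio, Prouse and Haraux \cite{AP,Har}. The correction term in our proof of \eqref{key0} is a relative energy in the sense of Dafermos \cite{Daf}. The averaging in Lemma~\ref{unobs} is used in \cite{MSA}, where it is attributed to \cite{CP}. No result of these papers is assumed: we rely only on Stone's theorem, the spectral theorem for compact normal operators, and local existence for semilinear equations.

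Section~\ref{s2} describes the model and its equilibria. Section~\ref{s3} provides the energy identity and states the main result. Precompactness is shown in Section~\ref{s4}, and Section~\ref{s5} identifies the limit. Two computations for the linear beam are placed in the appendices.

\section{Preliminaries and the model}\label{s2}

Let $L,\rho,\Lambda,m,J>0$. Primes on a function of $(t,x)$ denote $x$-derivatives, and a dot denotes a time derivative. The deflection $u(t,x)$, $0\le x\le L$, obeys
\begin{equation}\label{beam}
\begin{aligned}
\rho u_{tt}+\Lambda u''''&=0,\\
u(t,0)=u'(t,0)&=0,\\
mu_{tt}(t,L)-\Lambda u'''(t,L)&=-k_1(u(t,L))-k_2(u_t(t,L)),\\
Ju'_{tt}(t,L)+\Lambda u''(t,L)&=0.
\end{aligned}
\end{equation}
The hypotheses of \cite{MSA} on the spring $k_1$ and the damper $k_2$ are in force throughout.

\begin{assumption}\label{ass}
The functions $k_1,k_2$ belong to $W^{2,\infty}_{\rm loc}(\R)$. The potential $G(s):=\int_0^sk_1(r)\dd r$ is non-negative. The function $k_2$ is non-decreasing, $k_2(0)=0$, and there are $K,\delta>0$ with $|k_2(s)|\ge Ks^2$ for $|s|<\delta$.
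\end{assumption}

It follows that $k_1(0)=0$ and $|k_2(s)|\ge K\min(|s|,\delta)^2$. Hence, for each $M>0$ there is $c_M>0$ with
\begin{equation}\label{cubic}
s\,k_2(s)\ge c_M|s|^3,\qquad |s|\le M.
\end{equation}

A unit force at the tip bends the beam into the shape
\[
g(x):=\frac{x^2(3L-x)}{6\Lambda},\qquad\text{with stiffness}\quad \kappa:=\frac1{g(L)}=\frac{3\Lambda}{L^3}.
\]
So the stationary solutions of \eqref{beam} are the functions $\kappa zg$ whose tip deflection $z$ lies in
\[
Z:=\{z\in\R:\ \kappa z+k_1(z)=0\}.
\]
We have $Z=\{0\}$ if, for instance, $s\,k_1(s)\ge0$ for all $s$.

\begin{remark}\label{example}
Assumption~\ref{ass} does not imply $Z=\{0\}$. Take $k_2(s)=s$ and
\[
k_1(s)=\kappa s(s-3)(2s-3),\qquad G(s)=\tfrac\kappa2s^2(s-3)^2\ge0.
\]
Then $\kappa s+k_1(s)=\kappa s(s-2)(2s-5)$. Thus $u=x^2(3L-x)/L^3$ is a stationary solution, with $u(L)=2$, for every $J$.

Such solutions are lost in the proof of \cite[Proposition~5.5]{MSA}. That proof uses the inequality $\|w\|_{L^\infty}\le C\|w''''\|_{L^2}^{1/8}\|w\|_{L^2}^{7/8}$ on $(0,L)$, which fails for $w=g$.
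\end{remark}

\section{The evolution equation and the main result}\label{s3}

Let $\tilde H^n:=\{u\in H^n(0,L):u(0)=u'(0)=0\}$. The state space is the real Hilbert space $\HH:=\tilde H^2\times L^2(0,L)\times\R^2$ of vectors $y=[u,v,\xi,\psi]$, normed by
\[
\|y\|^2:=\frac\Lambda2\int_0^L(u'')^2\dd x+\frac\rho2\int_0^Lv^2\dd x+\frac{\xi^2}{2J}+\frac{\psi^2}{2m}.
\]
The free beam is described by
\begin{gather*}
Ay:=\Big[v,\,-\frac\Lambda\rho u'''',\,-\Lambda u''(L),\,\Lambda u'''(L)\Big],\\
D(A):=\{y:\ u\in\tilde H^4,\ v\in\tilde H^2,\ \xi=Jv'(L),\ \psi=mv(L)\}.
\end{gather*}

\begin{lemma}\label{skew}
The operator $A$ is skew-adjoint and has a compact inverse. Hence $(\e^{tA})_{t\in\R}$ is a unitary $C_0$-group, and the complexification of $\HH$ is the orthogonal sum of the eigenspaces of $A$. The eigenvalues lie in $\ii\R\setminus\{0\}$.
\end{lemma}

The proof is given in Appendix~\ref{appA}. We put $a:=[g,0,0,0]\in D(A)$ and $b:=[0,0,0,1]$. Since $\Lambda g''=L-x$,
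\begin{equation}\label{ab}
Aa=-b,\qquad 2\la y,a\ra=u(L),\qquad 2\la y,b\ra=\frac\psi m,\qquad \la a,b\ra=0.
\end{equation}
The system \eqref{beam} becomes
\begin{equation}\label{ivp}
\dot y=Ay+F(y)\,b,\quad y(0)=y_0,\qquad\text{where}\quad F(y):=-k_1(u(L))-k_2(\psi/m).
\end{equation}
A \emph{mild solution} is a continuous function $y$ that satisfies
\begin{equation}\label{duh}
y(t)=\e^{tA}y_0+\int_0^tf(s)\,\e^{(t-s)A}b\dd s
\end{equation}
with the force $f(t)=F(y(t))$. We always write $z(t):=u(t,L)$ for the tip deflection. The following identities require no regularity of $y_0$.

\begin{lemma}\label{calc}
Let $y$ be given by \eqref{duh}, with any $y_0\in\HH$ and any continuous real function $f$. Then $A^{-1}y$, $z$ and $\|y\|^2$ are continuously differentiable, and
\begin{equation}\label{ids}
\ddt A^{-1}y=y-fa,\qquad \dot z=\frac\psi m,\qquad \ddt\|y\|^2=f\dot z.
\end{equation}
\end{lemma}

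\begin{proof}
The function $w(t):=\e^{-tA}y(t)$ is $C^1$, with $\dot w=f\e^{-tA}b$. The product rule for $A^{-1}y=\e^{tA}A^{-1}w$ gives the derivative $y+fA^{-1}b=y-fa$. By \eqref{ab} we have $z=2\la A^{-1}y,b\ra$, so $\dot z=2\la y-fa,b\ra=\psi/m$. Finally, $\|y\|^2=\|w\|^2$ has the derivative $2\la w,\dot w\ra=2f\la y,b\ra=f\dot z$.
\end{proof}

The total energy is $V(y):=\|y\|^2+G(u(L))$. It is continuous, bounded on bounded sets, and satisfies $V(y)\ge\|y\|^2$.

\begin{proposition}\label{exist}
For each $y_0\in\HH$ there is a unique mild solution $y(t)=:S(t)y_0$ on $[0,\infty)$. It is classical if $y_0\in D(A)$, and each map $S(t)$ is continuous. Moreover,
\begin{equation}\label{energy}
V(y(t))+\int_0^t\dot z\,k_2(\dot z)\dd s=V(y_0),
\end{equation}
the functions $y,z,\dot z,f$ are bounded, and $\dot z\in L^3(0,\infty)$.
\end{proposition}

\begin{proof}
The map $y\mapsto F(y)b$ is $C^1$, and Lipschitz on bounded sets. For such a perturbation of a generator there is a unique maximal mild solution; it is global unless its norm blows up, and it is classical if $y_0\in D(A)$ \cite[Theorems~6.1.4 and~6.1.5]{Pazy}. Lemma~\ref{calc} gives \eqref{energy}, so $\|y(t)\|^2\le V(y_0)$ and the solution is global. This bound also controls $z$, $\dot z$ and $f$, and with Gronwall's lemma it gives the continuity of $S(t)$. The $L^3$-bound follows from \eqref{energy} and \eqref{cubic}.
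\end{proof}

We now name the states that appear in the limit. Let
\[
\EE:=\{\kappa za:z\in Z\},\qquad \Omega:=\{y_0\in\HH: t\mapsto V(S(t)y_0)\text{ is constant}\}.
\]
Thus $\EE$ is the set of equilibria, and $\Omega$ is the largest invariant set on which $\dot V=0$. The exceptional moments of inertia form the set
\[
\mathscr J:=\{J_\ell:\ell\in\N\},\qquad J_\ell:=\rho\Big(\frac L{\ell\pi}\Big)^3\,\frac{\cosh\ell\pi+(-1)^\ell}{\sinh\ell\pi},\quad \ell\ge1.
\]
The $J_\ell$ are distinct (Appendix~\ref{appB}). If $J=J_\ell$, put $p:=\ell\pi/L$, $\nu:=p^2\sqrt{\Lambda/\rho}$ and
\begin{equation}\label{ustar}
u_*(x):=c\,\big[(\cosh\ell\pi+(-1)^\ell)(\cosh px-\cos px)-\sinh\ell\pi\,(\sinh px-\sin px)\big],
\end{equation}
where $c>0$ is fixed by $\Lambda\|u_*''\|_{L^2}^2=1$. Let $\PP\subset\HH$ be the span of
\[
\varphi_1:=[u_*,0,0,0],\qquad\varphi_2:=\nu\,[0,u_*,Ju_*'(L),0].
\]
If $J\notin\mathscr J$, put $\PP:=\{0\}$. In both cases $\Pi^*$ is the orthogonal projection onto $\PP$.

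\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. Then $\Omega=\EE+\PP$, and for every $y_0\in\HH$
\begin{equation}\label{limit}
\lim_{t\to\infty}\dist\big(S(t)y_0-S(t)\Pi^*y_0,\ \EE\big)=0.
\end{equation}
In particular, if $Z=\{0\}$, the following statements hold.
\begin{enumerate}
\item[(i)] For $J\notin\mathscr J$, the origin is stable and $S(t)y_0\to0$ for every $y_0\in\HH$.
\item[(ii)] For $J\in\mathscr J$, we have $\|S(t)y_0-S(t)\Pi^*y_0\|\to0$ for every $y_0\in\HH$. The solution $S(t)\Pi^*y_0$ has period $2\pi/\nu$, and $\Pi^*$ is the orthogonal projection onto $\Omega$, given by
\begin{equation}\label{proj}
\Pi^*y=\Lambda\la u'',u_*''\ra_{L^2}\,[u_*,0,0,0]+\nu^2\big(\rho\la v,u_*\ra_{L^2}+\xi u_*'(L)\big)\,[0,u_*,Ju_*'(L),0].
\end{equation}
\end{enumerate}
If $Z\ne\{0\}$, the convergence asserted in \textup{(i)} or \textup{(ii)} fails for some $y_0\in D(A)$.
\end{theorem}

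For $y_0\in D(A)$, statements (i) and (ii) are those of \cite[Theorem~3.11]{MSA}, where $u_*$ and $\nu$ are called $u_{n^*}$ and $|\mu_{n^*}|$. We prove the theorem at the end of Section~\ref{s5}.

\section{Precompactness of the trajectories}\label{s4}

Fix $y_0\in\HH$ and let $y(t)=S(t)y_0$. Constants $C$ may depend on $y_0$, but not on $t$ or $h$.

\begin{lemma}\label{key}
For all $t,h\ge0$ we have $\|y(t+h)-y(t)\|^2\le\|y(h)-y_0\|^2+Ch^2$.
\end{lemma}

\begin{proof}
The difference $w(t):=y(t+h)-y(t)$ has the form \eqref{duh}, with force $f(t+h)-f(t)$ and tip deflection $d(t):=z(t+h)-z(t)$. Since $k_2$ is non-decreasing, Lemma~\ref{calc} gives
\[
\ddt\|w\|^2=-\big[k_1(z+d)-k_1(z)\big]\dot d-\big[k_2(\dot z+\dot d)-k_2(\dot z)\big]\dot d\le-\big[k_1(z+d)-k_1(z)\big]\dot d.
\]
To cancel the right-hand side we add $R:=G(z+d)-G(z)-k_1(z)d$, whose derivative is
\[
\dot R=\big[k_1(z+d)-k_1(z)\big]\dot d+\big[k_1(z+d)-k_1(z)-k_1'(z)d\big]\dot z.
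\]
Both $z$ and $z+d$ stay in a fixed bounded interval, on which $k_1$ and $k_1'$ are Lipschitz. Also $|d|\le h\sup|\dot z|$. So Taylor's formula yields
\[
|R|\le Cd^2\le Ch^2,\qquad\ddt\big(\|w\|^2+R\big)\le C|\dot z|\,d^2.
\]
From $d=\int_0^h\dot z(\cdot+s)\dd s$ we get $\|d\|_{L^3}\le h\|\dot z\|_{L^3}$, with norms taken over $(0,\infty)$. By H\"older's inequality, $\int_0^\infty|\dot z|\,d^2\dd t\le h^2\|\dot z\|_{L^3}^3$, which is finite by Proposition~\ref{exist}. Integration over $[0,t]$ completes the proof.
\end{proof}

\begin{proposition}\label{compact}
The trajectory $\{y(t):t\ge0\}$ is precompact in $\HH$.
\end{proposition}

\begin{proof}
For $h>0$, the first identity in \eqref{ids} gives
\[
\frac1h\int_t^{t+h}y(s)\dd s=A^{-1}\,\frac{y(t+h)-y(t)}h+\Big(\frac1h\int_t^{t+h}f(s)\dd s\Big)a.
\]
As $y$ and $f$ are bounded and $A^{-1}$ is compact, these averages form a precompact set for each fixed $h$. By Lemma~\ref{key} and the continuity of $y$ at $0$, they converge to $y(t)$ as $h\to0$, uniformly in $t\ge0$. Hence the trajectory is totally bounded.
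\end{proof}

\section{The limit set and asymptotic stability}\label{s5}

We first determine the free vibrations that leave the tip at rest. For a single mode this is an explicit calculation, carried out in Appendix~\ref{appB}.

\begin{lemma}\label{modes}
If $J\notin\mathscr J$, no eigenvector of $A$ has $\psi=0$. If $J\in\mathscr J$, the eigenvectors with $\psi=0$ are the nonzero multiples of $\varphi_1\pm\ii\varphi_2$. Their eigenvalues are $\pm\ii\nu$, and $u_*(L)=0$.
\end{lemma}

In particular, $\PP$ is invariant under the group $\e^{tA}$. Its elements have $u(L)=\psi=0$, so \eqref{ab} shows that
\begin{equation}\label{perp}
\Pi^*a=\Pi^*b=0.
\end{equation}

\begin{lemma}\label{unobs}
If $w\in\HH$ and $\la\e^{tA}w,b\ra=0$ for all $t\ge0$, then $w\in\PP$.
\end{lemma}

\begin{proof}
Expand $w=\sum_\lambda w_\lambda$ and $b=\sum_\lambda b_\lambda$ along the eigenspaces of $A$. Then
\[
\sum_\lambda\e^{\lambda t}\la w_\lambda,b\ra=0\quad(t\ge0),\qquad\sum_\lambda|\la w_\lambda,b\ra|\le\sum_\lambda\|w_\lambda\|\,\|b_\lambda\|<\infty.
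\]
For an eigenvalue $\mu$, multiply the first series by $\e^{-\mu t}$, average over $[0,T]$, and let $T\to\infty$. By dominated convergence only the term $\lambda=\mu$ remains, so $\la w_\mu,b\ra=0$. By Lemma~\ref{modes}, every $w_\mu$ lies in $\PP+\ii\PP$. Since $w$ is real, $w\in\PP$.
\end{proof}

\begin{proposition}\label{omega}
We have $\Omega=\EE+\PP$, and
\begin{equation}\label{flow}
S(t)(\kappa za+w)=\kappa za+\e^{tA}w\qquad\text{for }z\in Z,\ w\in\PP.
\end{equation}
\end{proposition}

\begin{proof}
Because $Aa=-b$, for a constant force $f$ the formula \eqref{duh} reads
\begin{equation}\label{const}
y(t)=fa+\e^{tA}(y_0-fa).
\end{equation}
Let $y_0\in\Omega$. Then $\dot z=\psi/m$ vanishes identically, by \eqref{energy} and \eqref{cubic}. So $z$ and $f=-k_1(z)$ are constant, and \eqref{const} applies. Its last component and Lemma~\ref{unobs} show that $y_0-fa\in\PP$. Elements of $\PP$ have no tip deflection, so $z=fg(L)$, that is, $\kappa z=f=-k_1(z)$. Hence $y_0\in\EE+\PP$.

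Conversely, the right-hand side of \eqref{flow} has $u(L)=z$ and $\psi=0$, so $F$ equals $-k_1(z)=\kappa z$ along it. By \eqref{const} it is a mild solution, and by \eqref{energy} its energy is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y(t)=S(t)y_0$. The unitary group $\e^{tA}$ leaves $\PP$ invariant, so it commutes with $\Pi^*$. Applying $\Pi^*$ to \eqref{duh} and using \eqref{perp} and \eqref{flow}, we find
\[
\Pi^*y(t)=\e^{tA}\Pi^*y_0=S(t)\Pi^*y_0.
\]
So \eqref{limit} says that $\dist((I-\Pi^*)y(t),\EE)\to0$.

Let $t_n\to\infty$. By Proposition~\ref{compact}, a subsequence of $y(t_n)$ converges to some $\bar y$. Since $V(y(t))$ is non-increasing, along this subsequence
\[
V(S(s)\bar y)=\lim_{n\to\infty}V(y(t_n+s))=\inf_{t\ge0}V(y(t))\qquad\text{for all }s\ge0.
\]
Thus $\bar y\in\Omega=\EE+\PP$, and \eqref{perp} gives $(I-\Pi^*)\bar y\in\EE$. As the sequence $t_n$ was arbitrary, \eqref{limit} follows.

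If $Z=\{0\}$, then $\EE=\{0\}$ and $\Omega=\PP$, which gives the convergence in (i) and (ii). Stability follows from $\|y(t)\|^2\le V(y_0)$ and $V(0)=0$. For $J\in\mathscr J$, periodicity follows from Lemma~\ref{modes}. The eigenvectors $\varphi_1\pm\ii\varphi_2$ are orthogonal, so $\|\varphi_2\|^2=\|\varphi_1\|^2=\frac12$. Therefore $\Pi^*y=2\la y,\varphi_1\ra\varphi_1+2\la y,\varphi_2\ra\varphi_2$, which is \eqref{proj}.

Finally, let $0\ne z\in Z$. Then $y_0=\kappa za\in D(A)$ is a nonzero equilibrium with $\Pi^*y_0=0$, so $S(t)y_0-S(t)\Pi^*y_0=y_0$ does not tend to zero.
\end{proof}

\begin{remark}
Suppose that $Z$ contains no interval of positive length. The limit points of the bounded continuous function $z(t)$ form an interval, which lies in $Z$ by \eqref{limit}. So $z(t)$ has a limit $z_\infty\in Z$, and $S(t)y_0-S(t)\Pi^*y_0$ converges to the single equilibrium $\kappa z_\infty a$.
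\end{remark}

\appendix

\section{Functional analytical results}\label{appA}

\begin{proof}[Proof of Lemma~\ref{skew}]
For $y_1,y_2\in D(A)$, two integrations by parts give
\[
\la Ay_1,y_2\ra=\frac\Lambda2\int_0^L(v_1''u_2''-u_1''v_2'')\dd x=-\la y_1,Ay_2\ra.
\]
Given $[U,W,\alpha,\beta]\in\HH$, the equation $Ay=[U,W,\alpha,\beta]$ means that $v=U$, $\xi=JU'(L)$, $\psi=mU(L)$ and
\[
\Lambda u''''=-\rho W,\qquad\Lambda u'''(L)=\beta,\qquad\Lambda u''(L)=-\alpha,\qquad u'(0)=u(0)=0.
\]
Four integrations determine $u$ uniquely. So $A^{-1}$ exists and maps $\HH$ boundedly into $\tilde H^4\times\tilde H^2\times\R^2$, which is compactly embedded in $\HH$. Being bounded, skew-symmetric and injective, $A^{-1}$ has dense range, and its inverse $A$ is skew-adjoint. The remaining assertions are Stone's theorem and the spectral theorem for the compact normal operator $A^{-1}$.
\end{proof}

\section{Deferred proofs}\label{appB}

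\begin{proof}[Proof of Lemma~\ref{modes}]
Let $\lambda\in\ii\R\setminus\{0\}$ and $p:=(-\rho\lambda^2/\Lambda)^{1/4}>0$. The conditions $Ay=\lambda y$ and $\psi=0$ are equivalent to $y=[u,\lambda u,\lambda Ju'(L),0]$, where $u\in\tilde H^4$ and
\begin{equation}\label{ode}
u''''=p^4u,\qquad u(L)=u'''(L)=0,\qquad\rho u''(L)=Jp^4u'(L).
\end{equation}
The clamped solutions of the differential equation are
\[
u=C_1(\cosh px-\cos px)+C_2(\sinh px-\sin px).
\]
With $\theta:=pL$, the conditions $u(L)=u'''(L)=0$ become
\[
\begin{pmatrix}\cosh\theta-\cos\theta&\sinh\theta-\sin\theta\\ \sinh\theta-\sin\theta&\cosh\theta+\cos\theta\end{pmatrix}\begin{pmatrix}C_1\\C_2\end{pmatrix}=0.
\]
The determinant is $2\sinh\theta\sin\theta$. So a nonzero solution exists exactly when $\theta=\ell\pi$ with $\ell\ge1$. It is then a multiple of $(C_1,C_2)=(\cosh\theta+\sigma,\,-\sinh\theta)$, where $\sigma:=(-1)^\ell$, as in \eqref{ustar}. For these coefficients
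\[
u'(L)=2\sigma p\sinh\theta,\qquad u''(L)=2\sigma p^2(\cosh\theta+\sigma),
\]
so the last condition in \eqref{ode} holds exactly when $J=J_\ell$. In that case $\lambda=\pm\ii\nu$, and $y$ is a multiple of $\varphi_1\pm\ii\varphi_2$.

It remains to see that $J$ determines $\ell$. The quotient $(\cosh\ell\pi+\sigma)/\sinh\ell\pi$ equals $\coth(\ell\pi/2)$ or $\tanh(\ell\pi/2)$. Since $\coth(\ell\pi/2)=1+2/(\e^{\ell\pi}-1)<1+1/\ell$, we obtain
\[
\frac{J_{\ell+1}}{J_\ell}\le\Big(1+\frac1\ell\Big)^{-3}\coth^2\frac{\ell\pi}2<1.\qedhere
\]
\end{proof}

\end{document}
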